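\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\ph}{\varphi}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fib}{Fib}\DeclareMathOperator{\Ising}{Ising}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Inv}{Inv}\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
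\title{Premodular categories of ranks 7, 8 and 9}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to Grothendieck equivalence, the premodular categories of ranks 7, 8 and 9 that contain a transparent boson. In ranks 7 and 9 this covers every premodular category that is not modular. Apart from character rings of finite groups, exactly 23 fusion rings occur. The main tool is a formula for twisted Frobenius--Schur indicators.
\end{abstract}
\maketitle

\section{Introduction}

There are finitely many braided fusion categories of each rank \cite{JMNR}, but they have been listed only in very small ranks. Premodular categories of ranks 2 and 3 were classified by Ostrik \cite{O1,O2}. Bruillard found the fusion rules in rank 4 \cite{Br}, and Bruillard and Ortiz those in rank 5 \cite{BO}. The best result known to us is that of Dong and Schopieray \cite{DS}, who reach rank 6 and also determine the braided equivalence classes. Modular and super-modular data have been tabulated further, largely by computer \cite{NRW,BPRZ,CKSY,Atlas}.

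Those tables leave out the categories with a \emph{transparent boson}, by which we mean a nontrivial simple object of the M\"uger center with twist 1 and positive dimension. In odd rank every non-modular premodular category has one. Such a category is an equivariantization $\D^G$. The difficulty is that $\D$ may have far larger rank than $\D^G$, and so lie beyond the tables.

We determine the fusion rules of these categories in ranks 7, 8 and 9, with no unitarity assumption (Theorem \ref{main}). Besides character rings of groups, there is one ring in rank 7, and there are eleven in each of ranks 8 and 9. For example, a premodular category of rank 7 is modular, or has the fusion rules of a finite group, or has those of $PSU(2)_{12}$. We do not classify the categories without a transparent boson, namely the modular ones and, in rank 8, the super-modular ones and their variants with a transparent object of dimension $-1$. Nor do we count braided equivalence classes.

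When $\D^G$ has small rank, elements of $G$ fix few simple objects of $\D$. For an automorphism $g$ of order $p=2$ or $3$ we exploit this through the formula
\[
\nu_p(\Ind x)=\nu_p(x)+\sum_{j=1}^{p-1}\nu^{g^j}(x),
\]
in which $\nu^g$ is a convex combination of the $g$-invariant characters of the fusion ring. The function $\nu^g$ is a categorical form of the twisted indicator of Kawanaka and Matsuyama \cite{KM}. We combine it with gauging \cite{BBCW,CGPW}, crossed $S$-matrices \cite{De}, and the $SL(2,\Z)$ methods of \cite{BNRW2,NRWW}. The use of indicators and modularization in this problem goes back to \cite{Br}, and the case of one non-transparent simple object is treated in \cite{DS}.

Section 2 collects background. Section 3 proves the formula and applies it to automorphisms with at most three fixed objects. Section 4 contains the classification.

\section{Preliminaries}

We work over $\CC$ and use \cite{EGNO,DGNO} for standard facts. We write $K(\D)$ for the Grothendieck ring, $\Inv(\D)$ for the group of invertible objects, and $\ph$ for the golden mean. The category $PSU(2)_k$ is the adjoint subcategory of $SU(2)_k$, and $\Fib=PSU(2)_3$. The names $\Fib$, $\Ising$ and $PSU(2)_k$ also stand for any braided category with these fusion rules.

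\subsection{Modular categories}
Let $\D$ be modular, with dimensions $d_x$, twists $\theta_x$ and global dimension $\Delta$. The characters of $K(\D)$ are $\chi_y(x)=S_{xy}/d_y$. They are orthogonal, and $\sum_x|\chi_y(x)|^2=\Delta/d_y^2$ is an algebraic integer. The centralizer of $\D_{pt}$ is $\D_{ad}$, and every nondegenerate subcategory is a Deligne factor.

For invertible $e$ we have $\theta_{ex}=\theta_e\theta_xb(e,x)$, where $b$ is the double braiding. For a subgroup $E\subset\Inv(\D)$, the \emph{charge} $b(-,x)$ grades $\D$ faithfully by $\hat E$.

Put $\Omega=\sum d_x^2\theta_x$ and $s=S/\sqrt\Delta$, and let $t_x=t_1\theta_x$ with $t_1^{-3}=\Omega/\sqrt\Delta$. Then $s,t$ define a congruence representation of $SL(2,\Z)$. A Galois automorphism $\tau$ permutes $\Irr\D$ by $\tau\chi_y=\chi_{\hat\tau y}$. By \cite{DLN},
\begin{equation}\label{gal}
\tau(s)=G_\tau s=sG_\tau^{-1},\qquad t_{\hat\tau x}=\tau^2(t_x),
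\end{equation}
where $G_\tau$ is a signed permutation matrix for $\hat\tau$ lying in the image of the representation. We use the following classifications.

\begin{theorem}\label{known}
\begin{enumerate}
\item \cite{RSW,BNRW2} A non-integral modular category of rank at most $5$ has the fusion rules of $\Fib$, $\Ising$, $PSU(2)_5$, $\Fib\boxtimes\Rep\Z_2$, $\Fib^{\boxtimes2}$, $PSU(2)_7$, $SU(2)_4$, $PSU(2)_9$ or $PSU(3)_4$.
\item \cite{NRWW} Up to Galois conjugation and change of spherical structure, the modular data of a modular category of rank $6$ are a product or are those of $SO(5)_2$, $PSU(2)_{11}$, $(G_2)_3$, $PSO(5)_{3/2}$ or $PSO(8)_3$.
\item \cite[Theorem 1.3]{ABPP} A non-pointed integral modular category of rank at most $13$ has dimensions $(1^2,2^4,3^2)$, $(1^3,2^6,3)$ or $(1^4,2^7)$, where exponents denote multiplicities.
\end{enumerate}
\end{theorem}

The numbers $\Delta^{-1}\sum_{\theta_x=\theta}d_x^2$, one for each twist $\theta$, will be called the \emph{masses} of $\D$.

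\begin{lemma}\label{cyc}
Let $L$ be the $SL(2,\Z)$-submodule generated by the unit object. Suppose that $\ell\in\{5,7\}$ divides the order of $t_1$ and that $\dim L<\ell$. Then $L=\pi\otimes\pi'$ is irreducible, where $\pi$ is a nontrivial representation of $SL(2,\mathbb F_\ell)$ and $\pi'$ has level prime to $\ell$. The spectrum of $t|_L$ is simple, and the masses are the squared moduli of the entries of the column of $s|_L$ indexed by $t_1$.

If $\dim\pi=(\ell+1)/2$, then $\Delta/\ell$ is a unit and the eigenvalue of order prime to $\ell$ has mass $2/\ell$.
\end{lemma}
\begin{proof}
Each constituent of $L$ has $t_1$ as an eigenvalue. Its $\ell$-part is therefore a representation of $SL(2,\mathbb F_\ell)$ of dimension $(\ell\pm1)/2$ or $\ell-1$, and the constituent has simple $t$-spectrum. Two constituents would both have dimension $(\ell-1)/2$, and would be isomorphic because they share the eigenvalue $t_1$. But one $t_1$-eigenvector generates only one copy.

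The masses are the squared lengths of the $t$-eigencomponents of the first column of $s$. The last claim is read from the even Weil representation, whose relevant entries have moduli $2|\cos(2\pi j/\ell)|/\sqrt\ell$ with $\ell\nmid j$, and $\sqrt{2/\ell}$.
\end{proof}

By \eqref{gal}, $L$ contains all Galois conjugates of the unit object. The representations $\Pi$ of dimension $(\ell-1)/2$ are those attached to $PSU(2)_{\ell-2}$.

\subsection{De-equivariantization}
Let $\C$ be premodular of rank $r$. Its transparent bosons span a subcategory $\Rep G$, and $\C=\D^G$ with $\D$ premodular. By Deligne's theorem, the simple objects of the M\"uger center $\D'$ form a group $Z$, which $e\mapsto(d_e,\theta_e)$ embeds in $\{\pm1\}^2$. For $e\ne1$, the objects $x$ and $ex$ therefore lie in different $G$-orbits. In particular, a category without transparent bosons is modular or has even rank.

Each $x\in\Irr\D$ has a stabilizer $G_x$ and a class $\alpha_x\in H^2(G_x,\CC^\times)$. The simple objects of $\C$ over the orbit of $x$ correspond to the irreducible $\alpha_x$-projective representations of $G_x$ \cite{BN}. We call their number the \emph{weight} $w(x)$. Thus
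\begin{equation}\label{rank}
r=k(G)+\sum_{\text{nontrivial orbits}}w(x),
\end{equation}
where $k(G)$ is the class number. The groups with $2\le k(G)\le7$ are as follows \cite{VL}; here $D_n$ has order $n$ and $V_4=\Z_2^2$.
\[
\begin{array}{c|l}
2,\,3&\Z_2;\quad \Z_3,\ S_3\\
4&\Z_4,\ V_4,\ D_{10},\ A_4\\
5&\Z_5,\ D_8,\ Q_8,\ D_{14},\ 5{:}4,\ 7{:}3,\ S_4,\ A_5\\
6&\Z_6,\ D_{12},\ 3{:}4,\ D_{18},\ 3^2{:}2,\ 3^2{:}4,\ 3^2{:}Q_8,\ PSL(2,7)\\
7&\Z_7,\ D_{16},\ Q_{16},\ SD_{16},\ D_{22},\ SL(2,3),\ 13{:}3,\ 7{:}6,\ 13{:}4,\ 11{:}5,\ S_5,\ A_6
\end{array}
\]
For these groups, weight 1 means that $G_x=1$, or that $G_x\in\{V_4,\Z_3^2\}$ and $\alpha_x\ne1$. Weight 2 means that $G_x=\Z_2$, or that $G_x\in\{D_8,3^2{:}2\}$ and $\alpha_x\neq1$. The weight is at least 4 if $G_x=A_5$, or if $\alpha_x$ is trivial on some four-subgroup of $G_x$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $\D$ is modular and $G$ fixes no nontrivial simple object, then $\D$ is integral.
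\item Among the simple objects fixed by a subgroup $V\cong V_4$, at least half have $\alpha_x|_V=1$.
\item If $x,z$ are $G$-fixed and $z$ occurs exactly once in $xx^*$, then $\alpha_z=1$.
\item An integral modular category whose nontrivial simple objects all have the same dimension and twist is pointed of rank at most $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The only invariant character is $\chi_1$, and all Galois conjugates of $\FPdim$ are invariant.

(2) Let $V=\langle g,h\rangle$, and let $\eps$ be the sign character of $\langle g\rangle$. Then $h$ acts on the commutative semisimple algebra $K(\D^{\langle g\rangle})_\CC/(\eps+1)$, so its trace is nonnegative. In the basis of lifts of $g$-fixed objects, a $V$-fixed object contributes $1$ to the trace if $\alpha_x|_V=1$, and $-1$ otherwise.

(3) The line $\Hom(z,xx^*)$ is a projective representation with class $\alpha_z^{\pm1}$.

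(4) The common dimension $d$ satisfies $d^2\mid\Delta$ and $\Delta\equiv1\pmod{d^2}$, so $d=1$. Then $\Delta-2\le|\Omega|=\sqrt\Delta$.
\end{proof}

\subsection{Some rigid categories}\label{rigid}
The categories $\Fib$, $PSU(2)_5$, $PSU(2)_7$ and $\Ising$ are nondegenerate and have no nontrivial tensor autoequivalences. Indeed, the self-dual generator of dimension less than 2 determines a functor from a semisimple Temperley--Lieb category, uniquely up to isomorphism \cite{EO}. This functor is an equivalence for $\Ising$, and its restriction to the even part is an equivalence in the other cases.

So every group action on the first three categories is trivial. Actions of $G$ on $\Ising$ correspond to central extensions $\Gamma$ of $G$ by $\Z_2$. The equivariantization, denoted $\Ising[\Gamma]$, is the part of $\Ising\boxtimes\Rep\Gamma$ of even total degree.

A braided action preserving both factors of a Deligne product is the product of its restrictions. We also use that the invertible objects of a braided Tambara--Yamagami category form an elementary abelian 2-group \cite{Si}.

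\section{Frobenius--Schur indicators}

In this section $\D$ is modular, and $\Z_p=\langle g\rangle$ acts on it with $p\in\{2,3\}$. We put $\C=\D^{\Z_p}$, and $\Fix$ is the set of fixed simple objects, including $1$.

We assume that all dimensions are positive. For $|\Fix|\le3$ this can be arranged by Galois conjugation and a change of spherical structure. Indeed, $\FPdim=\chi_v$ for some $v\in\Fix$. If $v$ is not conjugate to $1$, then one of $1,v$ is Galois-fixed, and $\D$ is weakly integral, hence pseudo-unitary.

\subsection{The formula}
Since $H^4(\Z_p,\CC^\times)=0$, the action extends to a braided crossed extension $\bigoplus_j\D_j$ of $\D_0=\D$ \cite{ENO2}. Its equivariantization $\B=\bigoplus_j\B_j$ is pseudo-unitary and modular, with dimension $p^2\Delta$ and $\B_0=\C$.

A generator $\eps$ of $\Rep\Z_p$ has double braiding $\omega^j$ with $\B_j$, where $\omega=e^{2\pi i/p}$. So $\eps$ acts freely on $\Irr\B_1$, and its orbits correspond to the simple objects $\sigma$ of $\D_1$. Write $\delta_\sigma$ for their dimensions, and $\lambda_\sigma=\theta_{\tilde\sigma}^p$, where a tilde denotes a lift to $\B$. Let $M_x$ be the nonnegative integer matrix of $x\in\Irr\D$ acting on $K(\D_1)$.

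The algebra $K_g=K(\C)_\CC/(\eps-\omega)$ has basis $\tilde v$, $v\in\Fix$. The map $K(\C)\to K(\D)^g\times K_g$ is injective, so these two based rings determine $K(\C)$.

\begin{lemma}\label{sector}
\begin{enumerate}
\item The matrix $\psi_{\sigma v}=S_{\tilde\sigma\tilde v}/\sqrt\Delta$ is square and unitary, with $\psi_{\sigma1}=\delta_\sigma/\sqrt\Delta$. Its columns are common eigenvectors of the $M_x$, with characters $\chi_v$, $v\in\Fix$.
\item The characters of $K_g$ are $\tilde v\mapsto\psi_{\sigma v}/\psi_{\sigma1}$. These values are algebraic integers, and their squared moduli lie in the field generated by the values of the $\chi_v$, $v\in\Fix$.
\item Put $T=\operatorname{diag}(\theta_v)$ and $U=\psi^{-1}\operatorname{diag}(\lambda_\sigma)\psi$. For $p=3$, $(TU)^3$ is scalar. For $p=2$, $(TU)^2$ is a multiple of the duality map of $K_g$, which is diagonal if the fixed objects are self-dual.
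\end{enumerate}
\end{lemma}
\begin{proof}
Multiplying one index of $S$ by $\eps$ multiplies the entry by the charge of the other index. Hence the normalized $S$-matrix of $\B$ maps a nontrivial $\eps$-eigenspace of $K(\B_0)_\CC$ onto the $\eps$-invariants of $K(\B_1)_\CC$. The matrix of this map is $\psi$.

Now (1) and (2) follow from the Verlinde formula in $\B$, because $M_{gx}=M_x$ and so $\Ind x$ acts as $pM_x$. The numbers $|\psi_{\sigma v}|^2$ are entries of spectral projections of the $M_x$, which gives the claim about fields. Finally, $TU$ is a restriction of the image of $ts^{-1}t^ps\in SL(2,\Z)$, an element of trace $2-p$.
\end{proof}

Applying \eqref{gal} to $\B$ gives a Galois action on the rows of $\psi$, with
\begin{equation}\label{gal2}
\tau|\psi_{\sigma v}|^2=|\psi_{\hat\tau\sigma,v}|^2=|\psi_{\sigma,\hat\tau v}|^2,\qquad
\tau^2(\lambda_\sigma/\lambda_{\sigma'})=\lambda_{\hat\tau\sigma}/\lambda_{\hat\tau\sigma'}.
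\end{equation}
For $p=3$ we need this only when $\Fix$ consists of self-dual objects, and we compose $\tau$ with complex conjugation if it moves $\omega$. For $p=2$, the signed permutations of rows and of columns have the same order, by \eqref{gal}.

Define
\[
\nu^g(x)=\frac1\Delta\sum_{\sigma,\sigma'\in\Irr\D_1}N_{x\sigma}^{\sigma'}\,\delta_\sigma\delta_{\sigma'}\frac{\lambda_{\sigma'}}{\lambda_\sigma}.
\]

\begin{theorem}\label{FS}
We have $\nu_p(\Ind x)=\nu_p(x)+\sum_{j=1}^{p-1}\nu^{g^j}(x)$. Moreover
\[
\nu^g=\sum_{v\in\Fix}\gamma_v\chi_v,\qquad \gamma_v\ge0,\qquad\sum_v\gamma_v=1,\qquad \gamma_1=\Big|\sum_\sigma\psi_{\sigma1}^2\lambda_\sigma\Big|^2.
\]
\begin{enumerate}
\item If $p=2$, then $\nu^g(x)=\pm1$ when $gx\cong x^*$, and $\nu^g(x)=0$ otherwise. The lifts of a self-dual fixed object $x$ are self-dual exactly when $\nu^g(x)=\nu_2(x)$.
\item If $p=3$ and $x\notin\Fix$, then $|\nu^g(x)+\nu^{g^2}(x)|\le2\dim\Hom(1,x\cdot gx\cdot g^2x)$.
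\end{enumerate}
\end{theorem}
\begin{proof}
Give Grothendieck groups the inner product in which simple objects are orthonormal. The formula of Bantay and Ng--Schauenburg \cite{NS} for $\B$ reads
\[
\nu_p(X)=\frac1{p^2\Delta}\sum_j\langle XR_j,R_j\rangle,\qquad R_j=\sum_{b\in\Irr\B_j}d_b\theta_b^{-p}\,b.
\]
Put $r_j=\sum_{\sigma\in\Irr\D_j}\delta_\sigma\lambda_\sigma^{-1}\sigma$, with $\lambda_x=\theta_x^p$ for $j=0$. Then $R_j=\Ind r_j$ and $\Res R_j=pr_j$. By reciprocity, $\langle\Ind(x)R_j,R_j\rangle=p^2\langle xr_j,r_j\rangle$. The term $j=0$ gives $\nu_p(x)$, and the others give $\nu^{g^j}(x)$. Expanding the unit vector $r_1/\sqrt\Delta$ in the columns of $\psi$ gives the convex combination.

(1) The functor $\Res$ is pivotal. So if $x$ and a simple object over it are both self-dual, their indicators agree. For $x\notin\Fix$, the object $\Ind x$ is simple, and it is self-dual exactly when $x^*\in\{x,gx\}$. For $x\in\Fix$, it is the sum of the two lifts. The claims follow.

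(2) The space $\Hom(1,(\Ind x)^{\otimes3})$ is a sum of spaces $\Hom(1,g^ix\cdot g^jx\cdot g^kx)$, over triples modulo simultaneous translation. Rotation preserves only the summands $(0,0,0)$, $(0,1,2)$ and $(0,2,1)$. The first contributes $\nu_3(x)$ to the trace, and rotation has finite order on the other two.
\end{proof}

For $p=2$ it follows that $\D$ is pointed whenever all $\lambda_\sigma$ are equal. It also follows that $\tau(\gamma_v)=\gamma_{\hat\tau v}$, since $\nu^g$ is rational.

\subsection{Automorphisms with few fixed objects}
The first application parallels classical facts about fixed-point-free automorphisms of groups.

\begin{corollary}\label{one}
Suppose $\Fix=\{1\}$. If $p=2$, then $\D$ is pointed of odd rank and $g$ acts by inversion. If $p=3$, then $\D$ is pointed or has rank at least $46$.
\end{corollary}
\begin{proof}
Here $\D$ is integral and $\nu^{g^j}(x)=d_x$. This settles $p=2$.

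For $p=3$, Theorem \ref{FS}(2) forces $x\cdot gx=d_x\,g^2x^*$. For any character $\chi$, the numbers $a_i=|\chi(g^ix)|/d_x\in[0,1]$ then satisfy $a_ia_{i+1}=a_{i+2}$. So they are all $0$ or all $1$. Thus $xx^*$ is $g$-invariant and $(xx^*)^2=d_x^2xx^*$. This means that $xx^*=\sum d_zz$, summed over a subcategory of dimension $d_x^2$.

Take $x$ non-invertible of least dimension. The subcategory is then a group $H\subset\D_{ad}$ which fixes $x$. The twist is a $g$-invariant character of $H$, hence trivial. Since $\Delta\equiv1\pmod3$, we have $d_x\ne3$.

If $d_x=2$, de-equivariantize the centralizer of $H$. Each $g^ix$ becomes twice an invertible object, whose class is the unique nontrivial element of $H^2(\hat H,\CC^\times)$. The product of these three objects cannot be $1$, a contradiction.

So $|H|\ge16$. Each nontrivial $H$-charge is carried by objects of at least two different twists, so the rank is at least $16+2\cdot15$.
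\end{proof}

We will use the following observation. Suppose a root of unity $\zeta$ satisfies $\tau^2(\zeta)=\zeta^{\pm1}$, the sign being a nontrivial quadratic character of $\tau$. Its order divides $240$, and $-1$ is a square modulo that order. Hence
\begin{equation}\label{ten}
\zeta^{10}=1,\text{ and }\zeta=\pm1\text{ unless the character is that of }\Q(\sqrt5).
\end{equation}

\begin{theorem}\label{two}
Suppose $\Fix=\{1,y\}$.
\begin{enumerate}
\item If $p=2$ and $\D$ is integral, then $d_y$ is odd. If moreover $\Delta\equiv2\pmod4$, then $\D$ is pointed.
\item If $p=2$ and $\D$ is not integral, then $\D$ is $\Fib\boxtimes\cP$ or $\Fib^{\boxtimes2}\boxtimes\cP$. Here $\cP$ is pointed of odd rank and is inverted by $g$, and in the second case $g$ exchanges the Fibonacci factors.
\item If $p=3$ and $\D$ is non-integral of rank at most $11$, then $\D$ is $\Fib\boxtimes\cP$ with $\cP$ pointed of rank $1$ or $4$, or $\Fib^{\boxtimes3}$ with $g$ permuting the factors.
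\end{enumerate}
\end{theorem}
\begin{proof}
Put $u=d_y$ and $\rho=\delta_1/\delta_2\ge1$. The $M_x$ have eigenvectors $(\rho,1)$ and $(-1,\rho)$, and $\rho$ is a unit by Lemma \ref{sector}(2).

(1) Here $\rho$ is rational, so $\rho=1$. Then $\Delta=2\delta_1^2$ is even, so $u$ is odd. The shape of $M_x$ gives $\chi_y(x)\equiv d_x\pmod2$. If $\Delta\equiv2\pmod4$, then all $d_x$ are odd, so every $S_{xy}/d_x$ is a nonzero integer. From $\sum S_{xy}^2=\sum d_x^2$ we get $u=1$. On the centralizer of $y$ we have $\nu^g(x)=d_x$, so this centralizer is pointed. Hence $\D_{ad}\subset\langle y\rangle$, and $d_x^2\le2$ for all $x$.

For (2) and (3) we may assume that the rank exceeds 2. The dimensions generate a real quadratic field $F$, with conjugation $'$. We have
\[
\chi_y(x)=d_x',\qquad d_{\hat\tau x}=u|d_x'|\quad(\tau|_F\ne1),\qquad \rho'=-1/\rho.
\]
So $k=\rho-\rho^{-1}$ is a positive integer, and $d_x=a_x+b_x\rho$, where $(b_x,a_x)$ is the second row of $M_x$. It follows that $u$ is a unit greater than 1.

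In $K_g$ we have $\tilde y\tilde y^*=1\pm k\tilde y$ for a suitable lift. Thus $N_{yy}^y\equiv\pm k\pmod p$. Taking dimensions in $y^2$ gives
\begin{equation}\label{cong}
u-u^{-1}\equiv\pm k\pmod p.
\end{equation}

It suffices to find an object $x$ of dimension $\ph$. Indeed, then $xx^*=1+z$, and $zx=x+e$ with $e$ invertible. So $x=ez$ and $z^2=1+z$. Distinct Fibonacci subcategories centralize each other, since each is a Deligne factor. Splitting off the conjugates of $\langle z\rangle$ leaves a factor covered by Corollary \ref{one}.

The $\lambda_\sigma$ are distinct. For $p=2$ this was noted above. For $p=3$, equality would make $d_x$ an integer for all $x\notin\Fix$, by Theorem \ref{FS}(2), contrary to $d_{\hat\tau x}=u|d_x'|$. So $TU$ is not diagonal, and it has projective order $p$.

Write $\theta_y=e^{2iA}$ and $\lambda_2/\lambda_1=e^{2iB}$. Both are tenth roots of unity by \eqref{ten}. Put $\kappa=k/\sqrt{k^2+4}$. Computing $\tr TU$ gives
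\begin{equation}\label{trace}
2\cos A\cos B-2\kappa\sin A\sin B=\pm(p-2),
\end{equation}
and we have $\gamma_1=\cos^2B+\kappa^2\sin^2B$.

\textbf{Case 1:} $p=2$. If $\cos B=0$, then $\gamma_1$ is rational, hence equal to $1/2$. So $k=2$ and $\nu^g(x)=a_x+b_x$.

Otherwise both roots of unity have order 5 or 10, and $\cot^2A\cot^2B=\kappa^2$. Each factor is $1\pm2/\sqrt5$ or $5\pm2\sqrt5$, and the only rational product below 1 is $1/5$. So $\rho=\ph$ and $\gamma_1=(5\pm\sqrt5)/10$. Accordingly $\nu^g(x)$ is $a_x+b_x$ or $a_x$.

If $\nu^g(x)=a_x+b_x$, then all dimensions are $1$ or $\rho$, and $\hat\tau$ exchanges the two kinds. So $\dim\D_{ad}=\Delta/|\Inv\D|=1+\rho^2$. Thus $\D_{ad}$ has rank 2, and it is $\Fib$.

If $\nu^g(x)=a_x$, then the unit $u=1+b_y\ph$ is $\ph^2$ or $\ph^3$. Congruence \eqref{cong} excludes $\ph^3$. Taking dimensions now forces $y^2=1+y+x+gx$ with $d_x=\ph$.

\textbf{Case 2:} $p=3$. If $\sin A=0$, then \eqref{trace} makes $e^{2iB}$ a primitive cube root of unity. If $\cos A\cos B=0$, it gives $\kappa^2=1/4$. Both are impossible. So $5$ divides the order of $\theta_y$, hence that of $t_1$, and $F=\Q(\sqrt5)$.

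As $k^2+4$ is five times a square, $3\nmid k$. Then \eqref{cong} shows that $uu'=-1$. So $d_x=u|d_x'|$ is impossible, since it would give $d_x^2$ negative norm. The number of free orbits is therefore even. Hence there are two, they are Galois conjugate, and their dimensions differ.

Apply Lemma \ref{cyc} with $\ell=5$. If $\dim\pi=2$, then $u=\ph$. If $\dim\pi=3$, then 3 divides twice a unit, which is absurd.

If $\dim\pi=4$, all four masses are irrational. This excludes the product of the two 2-dimensional representations, which has a mass $1/5$ in every column. So $\pi=\operatorname{Sym}^3\Pi$. In each of its columns the masses are proportional to $1,\ph^6,3\ph^2,3\ph^4$. The least mass is $1/\Delta$, so some object has dimension $\ph$.
\end{proof}

We write $\I\wr\Z_p$ for the equivariantization of $\I^{\boxtimes p}$ by cyclic permutation.

\begin{theorem}\label{three}
Suppose $p=2$, $\Fix=\{1,y,z\}$, and $\D$ is non-integral of rank at most $9$. Then one of the following holds, where $\I$ is $\Ising$ or $PSU(2)_5$.
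\begin{enumerate}
\item $\D=\I\boxtimes\cP$ with both factors stable, and $\cP$ is pointed of rank $1$ or $3$.
\item $\D$ has the fusion rules of $PSU(3)_4$.
\item $\C$ has the fusion rules of $\I\wr\Z_2$.
\item $\C$ has the fusion rules of the equivariantization of $PSU(3)_5$ by charge conjugation.
\end{enumerate}
\end{theorem}
\begin{proof}
The Galois group acts on $\Fix$ through an abelian group that moves $1$. So the fixed objects are self-dual, and the field $F$ of dimensions is cubic or quadratic. The $\lambda_\sigma$ are not all equal.

\textbf{Case 1:} $F$ is cubic. Rows and columns of $\psi$ are permuted cyclically. So the $\lambda_\sigma$ are distinct, and $|\psi_{ij}|^2=m_{i+j}$ for a suitable indexing by $\Z_3$.

Duality on $K_g$ commutes with $U$ and fixes the unit, which is a cyclic vector for $U$. Hence duality is trivial, and $TU$ has projective order 2. In particular $|\tr TU|=1$ and $T$ is not scalar. Thus $t_1$ has exactly three images under the $\tau^2$. Its order is therefore $7n$ with $n\mid24$, or $9n$ with $n\mid8$, and $F$ has conductor $7$ or $9$ accordingly. The same reasoning applies to the normalized $\lambda_\sigma$.

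For conductor 9, the spectra of $T$ and $U$ are both proportional to the cube roots of unity. So $|\tr TU|$ is $0$ or $3\sqrt{\gamma_1}$. But $\gamma_1$ is symmetric in the $m_i$, hence rational, hence equal to $1/3$. This contradicts $|\tr TU|=1$.

So Lemma \ref{cyc} applies with $\ell=7$. If $\dim L=3$, then $\D$ has rank 3. If $\dim L=4$, then the sum of $d_x^2$ over representatives of the free orbits is the unit $\Delta/7$. A sum of two or more totally positive algebraic integers is never a unit. So $\D$ has rank 5, and (2) holds.

Suppose $L=\Pi\otimes\pi'$ with $\dim\pi'=2$. Let $\eta_1,\eta_2$ be the eigenvalues of $\pi'(t)$. From $\tr\pi'(s)=0$ and $|\tr\pi'(st)|=1$, the diagonal entries of $\pi'(s)$ have modulus $|\eta_1-\eta_2|^{-1}\ge1/2$. Comparing masses gives a free orbit with $2d_x^2\le3$. So $\Inv\D$ has order 3 and nontrivial twist, and (1) holds.

Finally suppose $\dim\pi=6$. The twists are seventh roots of unity, so $S$ has entries in $\Q(\zeta_7)$ \cite{DLN}. Since $SL(2,\mathbb F_7)$ is perfect, $\pi$ is defined over that field. This excludes the two representations with character field $\Q(\sqrt2)$, and leaves $\pi=\operatorname{Sym}^2\Pi$.

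This representation is invariant under conjugation by $GL(2,\mathbb F_7)$. So all its columns have the same masses, namely those of $PSU(2)_5^{\boxtimes2}$, and $\D$ has the dimensions of that category. Take $x$ of dimension $2\cos(\pi/7)$. The object $xx^*-1$ is simple and not fixed, so $x^*\ne gx$, and $x$ is self-dual. Its fusion graph has norm $2\cos(\pi/7)$ and $\Inv\D$ is trivial, so $x$ generates $PSU(2)_5$. Thus $\D=\langle x\rangle\boxtimes\langle gx\rangle$, and (3) holds by \S\ref{rigid}.

\textbf{Case 2:} $F$ is quadratic. Let $y$ be the conjugate of $1$, and use $u$ and $'$ as in Theorem \ref{two}. Rescale the columns of $\psi$ to be real, and call the first one $(A,B,E)$. The ratios of its entries lie in $F$.

\emph{The matrix $\psi$.} Suppose all rows are Galois-fixed. Up to order and signs, the other columns are then $(A,B,-E)$ and $\sqrt2(B,-A,0)$, and $\sqrt2(A/B)^{\pm1}\in\Z$. So $A^2,B^2,E^2$ are $\frac13,\frac16,\frac12$, and $F$ contains both $\sqrt2$ and $\sqrt3$. This is impossible.

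So we may assume that rows 1 and 2 are exchanged and row 3 is fixed. By \eqref{gal2} and orthogonality,
\[
\psi=\begin{pmatrix}A&B&-E\\B&A&E\\E&-E&A-B\end{pmatrix},\qquad A+B=1,\quad E^2=2AB.
\]
Lemma \ref{sector}(2) shows that $j=|A-B|/E$ is an integer. Then $E^2=1/(j^2+2)$, and $F=\Q(\sqrt{j^2+2})\ne\Q(\sqrt5)$.

We have $\lambda_2=\pm\lambda_1$. For $j\ne0$ this follows from \eqref{ten}. For $j=0$ it follows from \eqref{ten} and the rationality of $\gamma_z=|\lambda_1-\lambda_2|^2/8$. Put $\lambda=\lambda_3/\lambda_1$.

Suppose $j\ne0$ and $\lambda_2=-\lambda_1$. Then $\gamma_y=E^4$ is rational, so it equals $\gamma_1=|A-B+E^2\lambda|^2$. This gives $j\sqrt{j^2+2}=2|\operatorname{Re}\lambda|$, so $j=1$ and $\lambda^{12}=1$. But \eqref{gal2} requires $\tau^2\lambda=-\lambda$ for some $\tau$.

Suppose $j\neq0$ and $\lambda_2=\lambda_1$. Then $U$ is proportional to $1+(\lambda-1)\xi\xi^{T}$, where $\xi$ is the third row of $\psi$. The entries of $\xi$ are nonzero and $UTU$ is diagonal. So $\theta_v+\theta_{v'}=(1-\lambda)\xi^TT\xi$ for all $v\ne v'$. Hence $T=1$ and $\lambda=-1$. Now $\gamma_y=4E^4$ must equal $\gamma_1=(1-2E^2)^2$, which gives $j^2=2$.

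Thus $j=0$ and $F=\Q(\sqrt2)$. If $(a_x,b_x,c_x)$ is the first row of $M_x$, then
\[
d_x=a_x+b_x+c_x\sqrt2,\qquad\chi_z(x)=a_x-b_x,
\]
\[
\nu^g(x)=\begin{cases}a_x+b_x+\kappa c_x&\text{if }\lambda_2=\lambda_1,\\a_x&\text{if }\lambda_2=-\lambda_1.\end{cases}
\]
Here $\kappa=\sqrt2\operatorname{Re}\lambda$ is rational, so it is $0$ or $\pm1$.

In $K_g$ we have $\tilde z\tilde z^*=1+\tilde y$ for a suitable lift of $y$. So $N_{zz}^y$ is odd and $N_{zz}^z$ is even. Since $z$ is Galois-fixed, $d_z=u|d_z'|$. Hence $uu'=1$ and $\chi_z(y)=\pm1$.

\textbf{Case 2.1:} $\lambda_2=\lambda_1$. If $u=1$, then $\nu^g(x)=d_x$ on the centralizer of $y$. So $\D_{ad}=\langle y\rangle$, the object $z$ generates $\Ising$, and (1) holds.

If $u>1$, then $\nu^g(y)=\pm1$ forces $\kappa=-1$ and $u=3+2\sqrt2$. The possible dimensions with $d=u|d'|$ are now $m(1+\sqrt2)$, where $\nu^g=0$, and $2+\sqrt2$, where $\nu^g=1$. So $d_z=2+\sqrt2$, and $z^2=1+y+x+gx$ with $d_x=1+\sqrt2$. The object $x$ is simple: summands of dimensions $1$ and $\sqrt2$, with their conjugates, would need four free orbits.

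Since $\sum_vd_vd_v'=0$, the norms of the dimensions of the remaining free orbits sum to $-1$. There are at most two such orbits, and they cannot be conjugate to each other. So their norms have the form $-m^2$ or $2$. Hence there is just one, of dimension $1+\sqrt2$, and $\Delta=12u>64$. But the relation $(st)^3=s^2$ gives $\sqrt\Delta=|\sum_vd_vd_v'\theta_v|\le8$, a contradiction.

\textbf{Case 2.2:} $\lambda_2=-\lambda_1$. Then $\sigma_1^*\ne\sigma_2$, so the characters of $K_g$ are real, and $K_g$ is the Ising ring. The coefficients $\gamma_v$ are $\frac14,\frac14,\frac12$. Put $f=\Delta/d_z^2=\sum_x\chi_z(x)^2$. Orthogonality gives
\begin{equation}\label{count}
n:=\#\{x:a_x=1\}=\Delta(1+u^{-2})/16+f/4,
\end{equation}
and $n$ is odd and at most 9. From $a_y=1$ and $\chi_z(y)=\pm1$ we get $u=1$ or $u=3+2\sqrt2$.

If $u=1$, then $y$ fixes and centralizes $z$, so $\theta_y=1$. The objects charged under $y$ form a single quadruple $x,yx,gx,ygx$, with $d_x=c\sqrt2$. So $\Delta=16c^2$ and $n\le5$, and \eqref{count} gives $c=1$ and $d_z=2$. The remaining two objects $e,ge$ are invertible, and we may assume $xx^*=1+e$. Comparing stabilizers and twists gives $x^*=x$. Thus $K(\D)$ is the product of the Ising rings generated by $x$ and $gx$. This determines $K(\C)$, and (3) holds.

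If $u=3+2\sqrt2$, write $d_z^2=hu$. Applying $\chi_z$ to $z^2$ shows that $\chi_z(z)=1-b_z$ is even. So $f$ is even, and $h\in\{2,4,8,16,\dots\}$, with $f\ge6$ if $h\ge8$. Now \eqref{count} reads $n=f(3h+2)/8$, which forces $h=f=4$ and $n=7$.

So exactly two free orbits have $a_x=1$. Over representatives of all free orbits,
\[
\sum(a_x-b_x)^2=1,\qquad\sum d_x^2=9+6\sqrt2.
\]
The only solution consists of two orbits, with $(a_x,b_x,c_x)=(1,0,1)$ and $(1,1,1)$.

We now know three rows of the symmetric unitary $5\times5$ matrix of $s$ on $K(\D)^g_\CC$. The known $3\times2$ off-diagonal block has rank 2, so orthogonality determines the rest. Hence $K(\D)^g$ and $K(\C)$ are determined. Charge conjugation on the rank 7 category $PSU(3)_5$ satisfies our hypotheses, so (4) holds.
\end{proof}

\section{Premodular categories of ranks 7, 8 and 9}

Let $\C=\D^G$ be as in Section 2, with $G\ne1$ and $r\le9$. If $\C$ is integral, we give it the positive spherical structure; this preserves the existence of a transparent boson. We first treat modular $\D$, according as it is pointed, integral or non-integral.

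\begin{proposition}\label{pointed}
If $\D$ is modular and pointed, then $\C$ is Grothendieck equivalent to $\Rep\Gamma$ for a finite group $\Gamma$.
\end{proposition}
\begin{proof}
Let $\D$ correspond to the metric group $(A,q)$, and let $\bar G$ be the image of $G$ in $O(A,q)$. An action is given by scalars for the isomorphisms $g(hx)\cong(gh)x$ and $gx\otimes gy\cong g(x\otimes y)$. The ring $K(\C)$ depends only on these scalars, and not on the associator or braiding.

Call an action \emph{split} if all the scalars can be made 1. Any other action with the same homomorphism to $O(A,q)$ differs from it by a class in $H^2(G,\hat A)$. It then has the same scalars as the action on $\Rep\hat A$ defined by the corresponding extension $\Gamma$ of $G$ by $\hat A$. So it suffices to find one split action of $\bar G$, and we may treat the odd part and the 2-part of $A$ separately.

An invariant abelian 3-cocycle representing $q$ gives a split action. For $|A|$ odd, use the symmetric bicharacter with diagonal $q$. So let $A$ be a 2-group. If $|\bar G|$ is odd, multiply the $\bar G$-translates of a cocycle for $q^{1/|\bar G|}$. Assume then that $|\bar G|$ is even.

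\textbf{Case 1:} $|A|=4$ or $G=\Z_2$. Each involution $g\in\bar G$ fixes exactly one nonzero element $a$. For $G=\Z_2$ this follows from $r=(3|A^g|+|A|)/2\le9$.

An action of $\bar G$ exists. For $G=\Z_2$ it is given. For $A=V_4$ we have $H^3(\bar G,\hat A)=0$. For $A=\Z_4$ it comes from condensing the boson in a product of two Ising categories.

Stabilizers in $\bar G$ of nonzero elements have order at most 2, so we can choose lifts along each orbit. The only pairs of nonzero elements with nontrivial stabilizer are the pairs $(a,a)$. So the action is split provided that $\tilde a^2=1$ in $\D^{\langle g\rangle}$. This holds because a $g$-stable subgroup of order 4 has a braided Tambara--Yamagami equivariantization.

\textbf{Case 2:} $|A|\ge8$ and $|G|>2$. We show that this does not occur. Note that each $\alpha_x$ has 2-power order. We first claim:
\begin{equation}\label{star}
q\text{ is not constant on the complement of a proper subgroup }A_1.
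\end{equation}
For $A_1=0$ use Lemma \ref{basic}(4). Otherwise constancy gives $b(a,x)=q(a)^{-1}$ for $a\in A_1$ and $x\notin A_1$. By nondegeneracy, $q|_{A_1}$ is an injective character with values $\pm1$. So $|A_1|=2$, and then $|A|\le4$. This proves \eqref{star}. In particular there are at least two nontrivial orbits, and $k(G)\le7$.

Suppose $\bar G$ is a 2-group. Then $A$ has a stable chain of subgroups with all indices 2. By \eqref{star} there are at least four nontrivial orbits. The first layer is a fixed point of weight at most $6-k(G)$, so $G$ is $S_3$ or $V_4$. For $S_3$, the first two layers already have total weight at least 6. For $V_4$, \eqref{rank} and Lemma \ref{basic}(2) leave only the orbit sizes $1,2,4,4$, giving $|A|=12$. Both are impossible.

So $\operatorname{Aut}A$ is not a 2-group, and $A$ has no cyclic subgroup of index 2. An involution $g$ with $|A^g|=2$ would invert $(1-g)A$ and make it such a subgroup. Hence every involution fixes at least three nonzero elements. Let $P$ be a Sylow 2-subgroup of $G$.

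Suppose $|P|=2$ and $k(G)\le5$. Then $G$ is dihedral, and an involution fixes at most one point in each orbit. So three orbits have weight at least 2, which forces $G=S_3$ and $|A|=10$. If $|P|=2$ and $k(G)\ge6$, then $k(G)=6$ and there are two nontrivial orbits, with stabilizers $\Z_2$ and $1$. So $|A|$ is $10$ or $28$. If $P$ is $\Z_4$ or $Q_8$, then $k(G)\ge5$ and a nonzero $P$-fixed element has weight at least 4, so $r\ge10$.

In the remaining cases, $G=D_{12}$ or $G\supset A_4$. Let $V$ be a four-subgroup, taken inside $A_4$ in the latter case.

For $G=A_4$, \eqref{star} gives at least two orbits outside $A^V$. So $|A^V|=2$ and $|A|=26$. For the other groups all nontrivial orbits have weight at most 3, so $|A^V|=2$ by Lemma \ref{basic}(2). If $G\supset A_4$, the nonzero element of $A^V$ has weight 3, and just one further orbit remains. For $S_4$ this contradicts \eqref{star}, and for $A_5$ it gives $|A|=66$. For $D_{12}$, each of the two classes of noncentral involutions needs a further orbit of weight 2, so $r\ge11$.
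\end{proof}

The integral case rests on the following lemma, which holds in every rank.

\begin{lemma}\label{few}
Let a group $G$ act on a non-pointed integral modular category $\D$ of rank at least $12$, with at most four nontrivial orbits. Then $G$ is transitive on $E\setminus\{1\}$ for some elementary abelian subgroup $E\subset\Inv\D$ of order $2^j$ or $3^j$, with $j\ge3$.
\end{lemma}
\begin{proof}
Suppose first that $\Inv\D=1$. Then $\Delta$ has at least three prime factors \cite[Theorem 1.6, Proposition 4.5]{ENO3}. Each prime $\ell\mid\Delta$ divides the order of some twist \cite{BNRW1}. By \eqref{gal}, this gives at least $(\ell-1)/2$ orbits of equal dimension and distinct nontrivial twists.

An object of prime power dimension would give a nontrivial symmetric subcategory \cite[Corollary 7.2]{ENO3}, and hence a subcategory $\Rep H$ with $H\neq1$ perfect. Such a group has at least three degrees greater than 1 \cite[Theorem 12.15]{Is}. Together with a prime $\ell\ge5$, this gives too many orbits. So each nontrivial dimension has at least two prime factors. No prime divides all of them, since $\Delta=1+\sum_{x\ne1}d_x^2$.

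If there were only two such dimensions, $\Delta$ would have two prime factors at least 5, which needs five orbits. So there are three, and the primes are $2,3,5$. The orbits are $X,X'$, with twists $\eta\zeta^{\pm1}$, and two Galois-stable orbits $Y,Z$. Here $\zeta$ has order 5, and $\eta,\theta_Y,\theta_Z,t_1$ have order dividing 24. Writing $m_X=\sum_{x\in X}d_x^2$, we have
\[
\Omega=1+m_Y\theta_Y+m_Z\theta_Z+m_X\eta(\zeta+\zeta^{-1}).
\]
An automorphism that fixes the 24th roots of unity and squares $\zeta$ fixes $\Omega^2$ but moves $\Omega$. So it negates $\Omega$, and $4\Delta=5m_X^2$. A prime dividing both $d_Y$ and $d_Z$ then divides $m_X$. This contradicts $\Delta=1+2m_X+m_Y+m_Z$.

So $\Inv\D\ne1$. The group $A_0=\Inv\D\cap\D_{ad}$ is also nontrivial, since otherwise the argument just given would apply to the modular category $\D_{ad}$. The twist is a character of $A_0$ with values $\pm1$.

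Suppose this character is injective, so that $A_0=\{1,e\}$. Since $\D$ is integral and not pointed, $\D_{ad}$ has a non-invertible simple object $x$. The four nontrivial orbits are then those of $e$, $x$, $ex$, and an object outside $\D_{ad}$. Taking dimensions in $xx^*$ gives $d_x\mid1$, a contradiction.

So we may choose a minimal nontrivial $G$-stable subgroup $E\subset A_0$ with trivial twist. It is an elementary abelian $\ell$-group. Each nontrivial $E$-charge is carried by non-invertible objects of at least $\ell$ different twists. Since $G$ has equally many orbits on $E$ and on $\hat E$, it is transitive on $E\setminus\{1\}$, and $\ell\le3$.

Suppose the centralizer $E'$ is pointed. Then $\D_{ad}\subset\langle E\rangle$. For charged $x$, the number $d_x^2$ is the order of the stabilizer of $x$, which is a proper subgroup of $E$. So $|E|\ge\ell^3$.

Otherwise $\ell=2$, and $E'\setminus E$ is one orbit of non-invertible objects. By Lemma \ref{basic}(4), the de-equivariantization of $E'$ is pointed of rank $n\le4$, and $\Delta=n|E|^2$. If $|E|\le4$, the hypothesis on the rank forces $|E|=4$ and $n\ge3$. The kernel of the action of $\hat E$ on these $n$ objects is nontrivial and $G$-stable, so it is all of $\hat E$. The $n-1$ nontrivial objects all have $\alpha\ne1$, contrary to Lemma \ref{basic}(2).
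\end{proof}

\begin{proposition}\label{integral}
Let $\D$ be modular, integral and not pointed. Then $K(\C)$ is one of two rings $\mathsf R_0,\mathsf R_1$ with dimensions $(1,1,2,3,3,4,4,4)$, or it is the ring of the equivariantization of $SO(8)_2$ by triality. All three occur.
\end{proposition}
\begin{proof}
We first show that $\D$ has rank at most 13. Assume that it does not.

Suppose there are at most four nontrivial orbits. The proof of Lemma \ref{few} gives at least three, so $k(G)\le6$. Since $|E|-1$ divides $|G|$ and $D_{14}\not\subset GL(3,2)$, the pair $(G,|E|)$ is $(7{:}3,8)$, $(PSL(2,7),8)$ or $(A_5,16)$. The orbit $E\setminus\{1\}$ has weight at least 3; in the last case use Lemma \ref{basic}(2). So $r\ge10$.

Suppose there are at least five nontrivial orbits, so that $k(G)\le4$. For $G=\Z_2,\Z_3,S_3$, equation \eqref{rank} shows that an element of order $2,3,3$ respectively fixes only $1$, and that $\D$ has rank at most $37$. This contradicts Corollary \ref{one}.

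For $k(G)=4$, all nontrivial orbits have weight 1. By Lemma \ref{basic}(2), either they are all free, or $G=V_4$ and they are all free except for one fixed point $y$. Corollary \ref{one} excludes the first case. In the second, $\Delta\equiv1+d_y^2\pmod4$, and Theorem \ref{two}(1) excludes it.

It remains to examine the three types in Theorem \ref{known}(3). We use that the components of the universal grading have equal dimension.

\textbf{Case 1:} $(1^2,2^4,3^2)$. The nontrivial invertible object $e$ lies in $\D_{ad}$, since otherwise $\D$ would have a modular factor of dimension 18 with an object of dimension 2. So $\D_{ad}$ has type $(1^2,2^4)$, and $\theta_e=1$. The two objects of dimension 3 are charged, so they have opposite twists.

Thus $G$ has three nontrivial fixed points. Equation \eqref{rank} forces $G=V_4$, with all three of weight 1 and one further free orbit. This contradicts Lemma \ref{basic}(2).

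\textbf{Case 2:} $(1^3,2^6,3)$. Here $\D_{ad}=\{1,e,e^2,y\}$ with $\theta_e=1$. Each other component has the form $\{x,ex,e^2x\}$, with three distinct twists. So every orbit lies in a dual pair. Equation \eqref{rank} forces $G=\Z_2$, acting on objects by duality.

Dimension counts give $y^2=1+e+e^2+2y$, $xx^*=1+y$ and $yx=x+ex+e^2x$. Also $x^2$ is a sum of two distinct objects $e^ix^*$. So there are two possibilities for $K(\D)$, according as $N_{xx}^{x^*}$ is $0$ or $1$.

We have $\chi_y(x)=0$ and $\chi_y(y)=-1$. Thus $\nu^g(x)=2\gamma_1=1$, and so $\nu^g(y)=1$. In the de-equivariantization $\cP$ of $\D_{ad}$, the object $y$ becomes a sum of three distinct fermions, so $\nu_2(y)=1$. Hence $\tilde y$ is self-dual. Since $\rho=1$ in Theorem \ref{two}, we get $\tilde y^2=1$ in $K_g$. So $K(\C)$ is one of two rings $\mathsf R_0,\mathsf R_1$, indexed by $N_{xx}^{x^*}$. They are distinguished by whether $\Ind x$ occurs in its own square.

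Both possibilities for $K(\D)$ are realized by modular categories \cite{BGH}, one of them by $SU(3)_3$. Each is a gauging of $\Z_3\subset S_3$ acting on $\cP$. This gauging extends to $S_3$, because $H^4(S_3,\CC^\times)=0$ and $H^3(S_3,\CC^\times)$ restricts onto $H^3(\Z_3,\CC^\times)$. The quotient $S_3/\Z_3$ supplies the required action on $\D$.

\textbf{Case 3:} $(1^4,2^7)$. Here $\D_{ad}=\{1,e_1,e_2,e_3,y\}$ is Tambara--Yamagami, with $\theta_{e_i}=1$. Each other component consists of two self-dual objects $x_i^\pm$, which are fixed by $e_i$ and have opposite twists. The fusion rules are forced: for $\{i,j,k\}=\{1,2,3\}$,
\[
(x_i^\pm)^2=1+e_i+y,\qquad x_i^\pm x_j^\pm=x_k^++x_k^-,\qquad yx_i^\pm=x_i^++x_i^-.
\]
As a $G$-set, $\Irr\D\setminus\{1,y\}$ is three copies of $\{e_1,e_2,e_3\}$. Equation \eqref{rank} forces $G=\Z_3$, permuting the $e_i$ cyclically. Again $\rho=1$, so the self-dual lift of $y$ has square 1 in $K_g$. Thus $K(\C)$ is unique, and triality on $SO(8)_2$ realizes it.
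\end{proof}

\begin{proposition}\label{nonint}
If $\D$ is modular and non-integral and $r\ge7$, then $K(\C)$ appears in parts (2)--(4) of Theorem \ref{main}.
\end{proposition}
\begin{proof}
By Lemma \ref{basic}(1), $G$ fixes some $y\ne1$. We use \S\ref{rigid} throughout to identify actions.

\textbf{Case 1:} $G=\Z_2$. Here $r=2|\Fix|+n$, where $n$ is the number of free orbits.

If $|\Fix|=2$, Theorem \ref{two} gives the fusion rules of $\Fib\boxtimes\Rep D_{10}$, or those of $(\Fib^{\boxtimes2}\boxtimes\Rep\Z_3)^{\Z_2}=(\Fib^{\boxtimes2})^{S_3}$.

If $|\Fix|=3$, apply Theorem \ref{three}. Its first alternative gives $\I\boxtimes\Rep S_3$ or $\Ising[3{:}4]$.

If $|\Fix|=4$ and $n=0$, Theorem \ref{known}(1) gives $\Fib\boxtimes\Rep\Z_4$, $\Fib\boxtimes\Rep V_4$, $\Fib^{\boxtimes2}\boxtimes\Rep\Z_2$ or $PSU(2)_7\boxtimes\Rep\Z_2$. If $|\Fix|=4$ and $n=1$, then $g$ is a transposition preserving fusion rules, dimensions and twists. Among the data of Theorem \ref{known}(2), only $PSO(8)_3$ has such a symmetry.

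It remains to treat $PSU(3)_4$ and $PSO(8)_3$. They have the fusion rules of the modularizations of $PSU(2)_{12}$ and $PSU(2)_{16}$. Their fixed objects are $x_0=1,\dots,x_{m-1}$, with $m=3$ and $m=4$ respectively. For $0<i<m$ we have $x_1x_i=x_{i-1}+x_i+x_{i+1}$, where $x_m$ is the sum of the exchanged pair.

Let $\tilde x_1$ be the lift that occurs in $\tilde x_1\tilde x_1^*$; it is self-dual. Choose $\tilde x_{i+1}$ inside $\tilde x_1\tilde x_i$. Then $\tilde x_1$ acts on $K_g$ by a tridiagonal matrix with off-diagonal entries 1 and diagonal $(0,1,\pm1)$ or $(0,1,\pm1,\pm1)$. By Lemma \ref{sector}(2), the squares of its eigenvalues lie in the cubic field of conductor 7 or 9, respectively.

For $m=3$, a minus sign gives the characteristic polynomial $X^3-3X-1$, which has conductor 9. For $m=4$, the signs $(-,+)$, $(-,-)$ and $(+,-)$ give
\[
(X-2)(X^3+X^2-2X-1),\quad X(X^3+X^2-4X-3),\quad X^4-X^3-4X^2+X+2.
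\]
The two cubics have discriminants $49$ and $257$. The quartic has no rational root, so it would have to be a product of two quadratics $X^2-c$, which it is not. So all signs are $+$, and $K(\C)$ is the ring of $PSU(2)_{12}$ or $PSU(2)_{16}$.

\textbf{Case 2:} $G=\Z_3$. If $|\Fix|=3$, then $\D$ has rank 3 and $\C=\I\boxtimes\Rep\Z_3$. Otherwise $\D$ has rank at most 11. Theorem \ref{two}(3) then gives the fusion rules of $\Fib\boxtimes\Rep A_4$ or $\Fib\wr\Z_3$.

\textbf{Case 3:} $G=S_3$. The nontrivial orbits other than $y$ have total weight at most 3. A second fixed point gives $\I\boxtimes\Rep S_3$ or $\Ising[3{:}4]$. An orbit of size 2 gives $(\Fib^{\boxtimes2})^{S_3}$. An orbit of size 3 gives $\D$ rank 5 or 11, contrary to Theorem \ref{two}(3).

If these orbits are all free, Theorem \ref{two}(2) shows that every involution inverts $\D_{pt}$. An element of order 3 then fixes $\D_{pt}$ and the Fibonacci objects. So it fixes every object, a contradiction.

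\textbf{Case 4:} $k(G)\ge4$, and $y$ can be chosen with $\alpha_y=1$. Then $k(G)=4$. Either $\C=\Fib\boxtimes\Rep G$, or there is one more orbit, of weight 1. By Theorem \ref{two}, that orbit is neither free nor an $A_4$-orbit of size 3. So $G=V_4$ and $\D=\Ising$. Then $\C$ has the Tambara--Yamagami fusion rules for $\Z_2^3$, which are those of $\Ising[D_8]$.

\textbf{Case 5:} every fixed $y\ne1$ has $\alpha_y\ne1$. Then $\D\ne\Fib$, so $w(y)\le8-k(G)$. Hence $G$ is $V_4$, $A_4$, $D_8$, $S_4$ or $3^2{:}2$. For the last group $y$ is unique, hence self-dual, so $\alpha_y^2=1$. This is impossible, as the Schur multiplier is $\Z_3$.

For the other groups, \eqref{rank} and Lemma \ref{basic}(2) show that $y$ is the only nontrivial object fixed by a four-subgroup. All other nontrivial objects have stabilizers of order at most 2. Counting orbits of weight 2, we find an involution with $\Fix=\{1,y\}$, unless $G=A_4$ with one further orbit, of size 6. That exception contradicts Theorem \ref{two}(3). Otherwise Theorem \ref{two}(2) gives $N_{yy}^y=1$, so $\alpha_y=1$ by Lemma \ref{basic}(3). This is a contradiction.
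\end{proof}

\begin{proposition}\label{super}
If $\D$ is not modular, then $\C$ has the fusion rules of a finite group, of $\Fib\boxtimes\Rep H$ with $|H|=4$, or of $PSU(2)_6\boxtimes\Rep\Z_2$.
\end{proposition}
\begin{proof}
We may assume that $\C$ is not symmetric. Each orbit of $G\times Z$ on $\Irr\D$ contributes at least $|Z|$ to $r$. If $|Z|=4$, then $r\ge6+4$. So $Z=\{1,e\}$, and $\C'$ has the fusion rules of a central extension $\tilde G$ of $G$ by $\Z_2$, with $4\le k(\tilde G)\le7$.

The group $G$ has at most two orbits on the nontrivial pairs $\{x,ex\}$. If it has two, then $\tilde G$ has order 4 or is $D_8$ or $Q_8$. Both orbits are then free, since a non-free one contributes at least 4.

Suppose $\D$ has rank greater than 4. Then some $g\in G$ fixes no nontrivial pair; for one orbit, this is Jordan's theorem. So $g$ has trace 1 on $K(\D)_\CC/(e-1)$, and fixes only one of its characters. Thus $\FPdim$ is rational, and $\D$ is integral.

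Suppose $\D$ is integral. Then $e$ is a fermion, and each $d_x^2$ divides $\dim(\D)/2$ \cite[Corollary 3.4]{Yu}. This number has the form $1+nd^2$, or $1+n(d_1^2+d_2^2)$ with $n\in\{2,4\}$. In the latter case $d_1,d_2$ are odd and coprime. In both cases divisibility forces all dimensions to be 1.

Let $A=\Inv\D$. The quotient $A/Z$ has odd order, or has order $2^j$ with $2^j-1$ dividing $|G|$, so that $j\le2$. If $j=1$, then $G$ fixes every object. Otherwise $Z$ has a $G$-stable complement: the odd part of $A$, or the subgroup generated by the three fermions outside $Z$. In all cases the constructions in Proposition \ref{pointed} give a split action. So $\C$ has the fusion rules of a group.

Finally, let $\D$ be non-integral of rank 4, with $xx^*=1+ax+b\,ex$. If $d_e=1$, then $\D$ has the fusion rules of $\Fib\boxtimes\Rep\Z_2$ or $PSU(2)_6$ \cite{Br}. If $d_e=-1$, take the norm of the algebraic integer $\dim\D/\FPdim\D$. It shows that $(a+b)^2+4$ divides $(a-b)^2+4$. So $ab=0$, and $\D$ contains $\Fib$ by \cite{O1}.

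A Fibonacci factor gives $\C=\Fib\boxtimes\C'$. For $PSU(2)_6$, Lemma \ref{basic}(3) makes all the classes $\alpha$ trivial. So $r=4k(G)$ and $G=\Z_2$. Choose lifts with $\tilde x\tilde x^*=1+\tilde x+\tilde e\tilde x$. Both nontrivial summands are self-dual, so $\tilde e^2=1$. Hence $\C=\langle\tilde x\rangle\boxtimes\Rep\Z_2$.
\end{proof}

Together these propositions give the classification.

\begin{theorem}\label{main}
Let $\C$ be a premodular category. Suppose that $\C$ has rank $7$ or $9$ and is not modular, or that it has rank $8$ and contains a transparent boson. Then $\C$ is Grothendieck equivalent to one of the following, and each of them occurs.
\begin{enumerate}
\item $\Rep\Gamma$, for a finite group $\Gamma$ with $7$, $8$ or $9$ conjugacy classes.
\item In rank $7$: $PSU(2)_{12}$.
\item In rank $8$:
\begin{itemize}
\item $\Fib\boxtimes\Rep H$, for $H=\Z_4,\ V_4,\ D_{10},\ A_4$;
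\item $\mathcal E\boxtimes\Rep\Z_2$, for $\mathcal E=\Fib^{\boxtimes2},\ PSU(2)_6,\ PSU(2)_7$;
\item $\Fib\wr\Z_3$;
\item the equivariantization of $PSU(3)_5$ by charge conjugation;
\item a category with Grothendieck ring $\mathsf R_0$ or $\mathsf R_1$.
\end{itemize}
\item In rank $9$:
\begin{itemize}
\item $\I\boxtimes\Rep\Z_3$, $\I\boxtimes\Rep S_3$ or $\I\wr\Z_2$, for $\I=\Ising,\ PSU(2)_5$;
\item $\Ising[3{:}4]$ or $\Ising[D_8]$;
\item $PSU(2)_{16}$;
\item $(\Fib^{\boxtimes2})^{S_3}$, where odd permutations exchange the factors;
\item the equivariantization of $SO(8)_2$ by triality.
\end{itemize}
\end{enumerate}
The $23$ rings in (2)--(4) are distinct, and none is the character ring of a group.
\end{theorem}
\begin{proof}
In each case $\C$ has a transparent boson, so Propositions \ref{pointed}, \ref{integral}, \ref{nonint} and \ref{super} apply. The rings $\mathsf R_0$ and $\mathsf R_1$ were realized in Proposition \ref{integral}. Every other entry is itself a premodular category with a transparent boson.

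We have already distinguished $\mathsf R_0$ from $\mathsf R_1$. The other rings are distinguished by their dimensions and dualities. The integral ones have dimension $72$ in rank 8 and dimension $96$ in rank 9, and no groups of these orders have these class numbers \cite{VL}.
\end{proof}

\end{document}
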